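\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dk}{\frac{dk}{(2\pi)^d}}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title[Coexistence in a fission-death system]{Coexistence on a single resource in an infinite fission-death system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
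Two species of point entities in $\R^d$, $d\ge2$, reproduce by fission and die at a rate that includes competition. The two-species Bolker-Pacala model is a particular case. The species share a single resource, so the mean-field equations predict competitive exclusion. We prove that this prediction can be wrong at every sufficiently large population density $N$. The outcome is governed by two explicit numbers $\lambda_1,\lambda_2$. As $N\to\infty$, a rare species $i$ invades with probability tending to one if $\lambda_i>0$, and to zero if $\lambda_i<0$. If both numbers are positive, the infinite system has a stationary state in which both species are present. It follows that heteromyopia produces coexistence, as proposed by Murrell and Law, and that species which differ in life history can coexist even if all competition kernels are identical.
\end{abstract}

\maketitle

\section{Introduction}

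\subsection{Posing}

A population of point entities in $\R^d$ can be described at two levels. At the microscopic level, its states are probability measures on locally finite configurations. At the mesoscopic level, one follows a density which solves a kinetic equation. The second description is the limit of the first on bounded time intervals as the population density $N$ tends to infinity \cite{FM}. For the model of Bolker and Pacala \cite{BP97}, the microscopic evolution of an infinite population was studied in \cite{FKK,KK}. Kozitsky and Tana\'s \cite{KT} constructed it, globally in time, for the more general model in which reproduction is by fission. For lattice versions with one species, long-time survival is proved in \cite{E,BD,MP}.

Ecologists introduced the microscopic description because they expected it to change the conclusions, above all the conclusion that two species cannot live on one resource. By closing the hierarchy of correlation functions at the second order, Bolker and Pacala \cite{BP99} derived invasion criteria according to which spatial correlations can overturn this exclusion principle; see also \cite{OC,DM}. Using closures and simulations, Murrell and Law \cite{ML} proposed a particularly simple mechanism, called \emph{heteromyopia}: otherwise similar species should coexist if they compete with each other over shorter distances than with themselves.

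To our knowledge, these predictions have not been proved. The question is discussed by Blath, Etheridge and Meredith \cite{BEM}. The coexistence theorems in that paper and in \cite{BD,NP,Du02} concern lattice models in which a stabilizing effect is already present at the mean-field level. Near the voter model, the effect of correlations can be computed by duality \cite{CMP,CDP}. In our setting no dual process is available, the dynamics is not monotone, and the state of the resident species is not known explicitly. Moreover, the growth rate to be detected is of order $1/N$, whereas the death rates fluctuate by $N^{-1/2}$.

In this article we prove that, at large density, the second-order criterion is the exact criterion for invasion, and that mutual invasibility in this sense implies coexistence in the infinite system. We work with the two-species version of the model of \cite{KT}.

\subsection{The overview}

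The numbers $\lambda_1,\lambda_2$ are defined in (\ref{lambda}). For $d\geq2$ and large $N$, we obtain the following.
\begin{itemize}
\item[1.] The sign of $\lambda_i$ decides whether species $i$ can invade the other one (Theorem \ref{Tinv}).
\item[2.] If $\lambda_1,\lambda_2>0$, there is a translation invariant stationary state with both species present (Theorem \ref{Tcoex}).
\item[3.] This condition holds under heteromyopia, however weak or strong (Corollary \ref{Chet}). It can also hold when all four competition kernels coincide (Corollary \ref{Cid}).
\end{itemize}

We assume no stability of the two-species kinetic equation. The invader may thus form dense patches over which we have no control, and the main task is to show that these cannot destroy a gain of order $1/N$ made elsewhere. In Section \ref{Sap} we prove that the resident is close to equilibrium wherever the invader is sparse. In Section \ref{Scor} we construct a corrector which reveals the growth rate $\lambda_i/N$ there. In Section \ref{Sbl} we subtract the noise and apply a concave truncation to what remains. The resulting Dirichlet form absorbs all errors made near the dense patches. A percolation argument in Section \ref{Sgl} then removes the restriction on time.

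Several tools are borrowed. The corrector is an instance of the perturbed test function method \cite{PSV}. Lemma \ref{Lhar} follows the idea of the local-in-time Harnack inequality of \cite{BHR}. Subtracting a stochastic convolution is a standard device for stochastic PDEs, and the block and contour arguments are those of \cite{BrD,Du84}.

\section{Preliminaries and the Model}

\subsection{The model}

Let $d\ge2$. For a function or measure $f$, we write $\av f$ for its total integral and $\hat f(k)$ for the integral of $e^{-ik\cdot x}$ against it. The closed ball is $B(x,\varrho)$. Let $\Gamma$ be the space of pairs $\gamma=(\gamma_1,\gamma_2)$ of locally finite counting measures on $\R^d$, with the vague topology. Sums over $x\in\gamma_i$ count multiplicities, and $\delta^i_x$ denotes one entity of species $i$ at $x$. The generator is
\begin{align}
(LF)(\gamma)={}&\sum_{i=1,2}\sum_{x\in\gamma_i}d_i(x,\gamma)\big[F(\gamma-\delta^i_x)-F(\gamma)\big]\label{L}\\
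&+\sum_{i=1,2}\sum_{x\in\gamma_i}\int\big[F(\gamma-\delta^i_x+\delta^i_{x+y_1}+\delta^i_{x+y_2})-F(\gamma)\big]\,b_i(dy_1,dy_2),\nonumber\\
d_i(x,\gamma)={}&m_i-\frac{s_i}N+\frac1N\Big((a_{i1}*\gamma_1)(x)+(a_{i2}*\gamma_2)(x)-a_{ii}(0)\Big).\nonumber
\end{align}
The term $a_{ii}(0)$ removes the competition of an entity with itself. The numbers $s_1,s_2\in\R$ are arbitrary. All parameters except $N$ are fixed.

\begin{assumption}\label{A}
For $i,j\in\{1,2\}$ the following holds.
\begin{itemize}
\item[(i)] The measure $b_i$ is finite, compactly supported, and invariant under $(y_1,y_2)\mapsto(y_2,y_1)$ and $(y_1,y_2)\mapsto(-y_1,-y_2)$. The dispersal measure $\nu_i:=2b_i(\cdot\times\R^d)$ is the sum of an atom at the origin of mass at most $\av{b_i}$ and a bounded density, which is bounded away from zero near the origin.
\item[(ii)] The kernels $a_{ij}\in C_c^\infty(\R^d)$ are even and nonnegative, and $\hat a_{ii}\ge0$.
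\item[(iii)] We have $m_i>0$ and $r_i:=\av{b_i}-m_i>0$. There are $\kappa_1,\kappa_2>0$ such that $\av{a_{ij}}\kappa_j=r_i$.
\end{itemize}
\end{assumption}

The Bolker-Pacala model with dispersal kernels $\beta_i$ corresponds to $b_i=\frac12(\delta_0\otimes\beta_i+\beta_i\otimes\delta_0)$.

\begin{remark}\label{Rmf}
Item (iii) says that there is a single resource, which the species use equally well up to order $1/N$. Indeed, the mean-field equations for homogeneous densities $Nu_i$ are
\[
\dot u_i=u_i\big[r_i(1-u_1/\kappa_1-u_2/\kappa_2)+s_i/N\big].
\]
The quantity $r_1^{-1}\log u_1-r_2^{-1}\log u_2$ changes at the constant rate $(s_1/r_1-s_2/r_2)/N$. Hence these equations exclude one species unless $s_1/r_1=s_2/r_2$.
\end{remark}

For a finite initial configuration, $L$ defines a jump process $\gamma_t=(\gamma_{1,t},\gamma_{2,t})$. It does not explode, since its size is dominated by a Yule process. A \emph{transition} is a death or a fission, and it is \emph{located} at the entity that undergoes it. For infinite systems we use the weak Fokker-Planck equation, with the test functions of \cite{KT}.

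\begin{definition}
A probability measure $\mu$ on $\Gamma$ with finite local second moments is a \emph{stationary state} if $\mu(LF^\theta)=0$ for all $F^\theta(\gamma)=\prod_i\prod_{x\in\gamma_i}(1+\theta_i(x))$, where $\theta_1,\theta_2\in C_c(\R^d)$ take values in $(-1,0]$.
\end{definition}

\subsection{The linear operators}

Set $A_if=\nu_i*f-2\av{b_i}f$ and
\[
D_i(k)=\int(1-\cos k\cdot z)\,\nu_i(dz),\qquad
G_i(k)=\frac{\av{b_i}}2+\frac12\int\big|e^{ik\cdot y_1}+e^{ik\cdot y_2}-1\big|^2\,b_i(dy_1,dy_2).
\]
The symbol of $A_i$ is $-D_i$, and $D_i(k)$ is comparable to $\min\{1,|k|^2\}$. In the Bolker-Pacala case, $D_i=\av{\beta_i}-\hat\beta_i$ and $G_i=\av{\beta_i}$. Set also $A_*f=A_2f-\kappa_2a_{22}*f$. We identify the semigroups $P^i_t=e^{tA_i}$ and $Q_t=e^{tA_*}$ with their convolution kernels. The next two standard facts are proved in the Appendix.

\begin{proposition}\label{Psem}
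Let $P_t=P_t^i$.
\begin{itemize}
\item[(a)] $\int e^{\theta|z|}P_t(dz)\le Ce^{C\theta^2t}$ for $\theta\in[0,1]$.
\item[(b)] For each $C'$ there is $C$ such that $P_t(dz)\ge e^{-Ct}dz$ on $B(0,C't)$ for all $t\ge1$.
\item[(c)] $P_t$ is the sum of a measure of mass $e^{-ct}$ and a density $\pi_t$ with $\|\pi_t\|_\infty\le C(1+t)^{-d/2}$ and $\|\nabla^j\pi_t\|_{L^1}\le C(1+t)^{-j/2}$, $j=1,2$. In particular, the total variation of $A_iP_t$ is at most $C/(1+t)$.
\item[(d)] $\int e^{\theta|z|}|Q_t|(dz)\le Ce^{-2\theta t}$ for some $\theta>0$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{Pbump}
{\rm(a)} There is $\theta_0<1$ such that, for all large $R$, the function $\Phi_R(x)=(1-|x|^2/R^2)_+^2$ satisfies
\[
A_i\Phi_R\ge cR^{-2}\Phi_R-CR^{-2}\mathbf 1_{B(0,\theta_0R)}.
\]
{\rm(b)} For a cube $\Delta$ of side $\varrho\ge1$ and a bounded function $f$,
\[
\iint_{\Delta\times\Delta}(f(x)-f(y))^2\,dx\,dy\le C\varrho^{d+2}\int_\Delta\int(f(x+z)-f(x))^2\,\nu_i(dz)\,dx.
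\]
\end{proposition}

Throughout, $N$ is sufficiently large, and the positive constants $c,C$ do not depend on it. We put
\[
\ell=\log N,\qquad n=\ell^4,\qquad\varepsilon=\ell^2N^{-1/2},\qquad\delta=N^{-2/5}.
\]
The symbol $\tO(\alpha)$ means $O(\ell^C\alpha)$, and $o(\cdot)$ refers to $N\to\infty$, uniformly in all other variables. We fix a smooth even probability density $\phi$, supported in $B(0,1)$ and positive on $B(0,1/2)$. We also fix a smooth $\vartheta:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\section{The Results}

\subsection{The invasion rates}

For $\{i,j\}=\{1,2\}$, set $\bar s_i=s_i+a_{ii}(0)$, $\hat h_i=\hat a_{ij}/(D_i+D_j+\kappa_j\hat a_{jj})$ and
\begin{equation}\label{lambda}
\lambda_i=\bar s_i-\frac{r_i}{r_j}\bar s_j+\int\bigg[\frac{G_j}{D_j+\kappa_j\hat a_{jj}}\Big(\kappa_j\hat h_i\hat a_{ij}+\frac{r_i}{r_j}\hat a_{jj}\Big)-\frac{G_i}{D_i}\Big(\hat a_{ii}-\kappa_j\hat h_i\hat a_{ji}\Big)\bigg]\dk .
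\end{equation}
By Assumption \ref{A}(iii), $\kappa_j\hat h_i(0)=r_i/r_j$, and the smooth even function in the last parentheses vanishes at $k=0$. Hence the integral converges.

Heuristically, $G_j/(D_j+\kappa_j\hat a_{jj})$ is the structure factor of the resident and $G_i/D_i$ is that of the invader. Then $\lambda_i/N$ is the growth rate given by a second-order closure of the kind used in \cite{BP99}. No closure is used in the proofs.

\subsection{The statements}

Assumption \ref{A} is in force in all that follows.

\begin{theorem}\label{Tinv}
Let $\{i,j\}=\{1,2\}$. Start from independent Poisson configurations, with density $\kappa_jN$ in $B(0,N^2)$ for species $j$ and density $\log^4N$ in $B(0,N)$ for species $i$. Then
\[
\lim_{N\to\infty}\mathbb P\big(\gamma_{i,t}\ne0\text{ for all }t\geq0\big)=\begin{cases}1&\text{if }\lambda_i>0,\\0&\text{if }\lambda_i<0.\end{cases}
\]
\end{theorem}

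\begin{theorem}\label{Tcoex}
Let $\lambda_1>0$ and $\lambda_2>0$. Then the following holds for every sufficiently large $N$.
\begin{itemize}
\item[(a)] There is a translation invariant stationary state under which both species almost surely have infinitely many entities.
\item[(b)] From any finite configuration containing both species, both survive forever with positive probability.
\end{itemize}
\end{theorem}

\begin{corollary}[Heteromyopia]\label{Chet}
Let $b_1=b_2$, $m_1=m_2$, $a_{11}=a_{22}=a$ and $a_{12}=a_{21}=a'$, with $\av{a'}=\av a$. Omitting the indices of $\kappa,D,G$, set
\[
\Lambda=\kappa\int\frac{G\,(\widehat{a'}^{\,2}-\hat a^2)}{D\,(D+\kappa\hat a)}\,\dk .
\]
The conclusions of Theorem \ref{Tcoex} hold whenever $|s_1-s_2|<\Lambda$. If $\hat a$ is nonincreasing along rays and $a'(x)=\theta^{-d}a(x/\theta)$, then $\Lambda>0$ for every $\theta\in(0,1)$ and $\Lambda<0$ for every $\theta>1$.
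\end{corollary}

\begin{proof}
Substitution in (\ref{lambda}) gives $\lambda_i=s_i-s_j+\Lambda$. In the last case, $\widehat{a'}(k)=\hat a(\theta k)$.
\end{proof}

Kernels with this monotonicity are easy to produce. If $f\in C_c^\infty$ is radial and radially nonincreasing, then $xa(x)=-\nabla(f*f)(x)$ defines a kernel $a\geq0$ with $\nabla\hat a(k)=-k\hat f(k)^2$.

\begin{corollary}[Identical competition]\label{Cid}
Consider the Bolker-Pacala model with $a_{ij}=a$ for all $i,j$ and $r_1=r_2$. Let $a$ and $\beta_2$ be any kernels allowed by Assumption \ref{A}, and let $\beta_1(x)=l^{d+2}\beta_2(lx)$ with a sufficiently large integer $l$. Then the conclusions of Theorem \ref{Tcoex} hold for all $s_1-s_2$ in a nonempty open interval.
\end{corollary}

\begin{proof}
Here $\kappa_1=\kappa_2=\kappa$, and $\lambda_i-(s_i-s_j)$ does not depend on $s_1,s_2$. It thus suffices to show that
\[
\lambda_1+\lambda_2=\kappa\int\frac{\hat a^2(D_1-D_2)}{D_1+D_2+\kappa\hat a}\bigg[\frac{G_1}{D_1(D_1+\kappa\hat a)}-\frac{G_2}{D_2(D_2+\kappa\hat a)}\bigg]\dk
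\]
is positive. Since $1-\cos lu\le l^2(1-\cos u)$, we have $D_2(k)\le l^2D_2(k/l)=D_1(k)\le C|k|^2$. The term with $G_2$ is therefore bounded uniformly in $l$. On the other hand, $G_1=l^2\av{\beta_2}$, and $D_1(k)\to\frac12\int(k\cdot x)^2\beta_2(x)dx>D_2(k)$ for $k\neq0$. By Fatou's lemma, the term with $G_1$ tends to $+\infty$.
\end{proof}

Both corollaries allow $s_1\ne s_2$, in which case the equations of Remark \ref{Rmf} predict exclusion.

\begin{remark}
We do not prove that the stationary state is unique, or that both of its densities are of order $N$. A negative $\lambda_i$ is shown to prevent invasion from low density, which does not by itself exclude coexistence. The case $d=1$ is not covered, because the noise estimate in Lemma \ref{LZ} needs $d\ge2$.
\end{remark}

In the proofs, we follow species $1$. The statements for species $2$ are obtained by exchanging the indices.

\section{The A Priori Estimates}\label{Sap}

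Set $u_i=\gamma_i/N$, $v_i=\phi*u_i$ and
\[
V_i=\av{b_i}-d_i=r_i-a_{i1}*u_1-a_{i2}*u_2+\bar s_i/N.
\]
We write $v_i(t,x)$ for the value of $v_i$ at time $t$. For a signed measure $\xi$, let $\|\xi\|_x$ be the supremum of $|\xi(f)|$ over smooth $f$ supported in $B(x,1)$ with $\|f\|_{C^{d+1}}\le1$.

\subsection{Probabilistic estimates}

Put $\bar\gamma(z)=(\gamma_1+\gamma_2)(B(z,d+1))$ and $C_*=2(\kappa_1+\kappa_2)|B(0,d+1)|$.

\begin{definition}\label{Dadm}
Let $\{i,j\}=\{1,2\}$ and $R_0\ge N$. A finite configuration is \emph{$(i,R_0)$-admissible} if:
\begin{itemize}
\item[(a)] $\bar\gamma(z)\le C_*N$ for all $z\in\Z^d$;
\item[(b)] $\|u_j-\kappa_j\|_x\le\ell^{3/2}N^{-1/2}$ for $|x|\le R_0+N^2/2$;
\item[(c)] $\gamma_i$ is supported in $B(0,R_0)$, $\phi*\gamma_i\le2n$ everywhere, and $\phi*\gamma_i\ge n/2$ on $B(0,R_0-1)$.
\end{itemize}
\end{definition}

We use the following expansion. A function $f$ as in the definition of $\|\cdot\|_x$ can be written as $\sum_kc_k\psi e_k$. Here $\psi$ is a fixed cutoff around a lattice point nearest to $x$, the $e_k$ are the trigonometric functions of a cube containing its support, and
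\begin{equation}\label{four}
\sum_k|c_k|\le C,\qquad\sum_{|k|>N}|c_k|\le C/N.
\end{equation}
By (\ref{four}), Bernstein's inequality and a union bound, the configuration in Theorem \ref{Tinv} is $(i,N)$-admissible with probability $1-o(1)$. By Poisson summation, pieces of cubic lattices with densities $n$ and $\kappa_jN$ give admissible configurations for every $R_0$.

From now on $\gamma_0$ is admissible, with either species in the role of $i$. We set $\gamma_t=\gamma_0$ for $t<0$.

\begin{lemma}\label{Lover}
There is $C_0$ with the following property. Call $(z,k)\in\Z^d\times\Z$ \emph{overcrowded} if $\bar\gamma_t(z)>C_0N$ for some $t\in[k,k+1]$. Then any $J$ distinct pairs are all overcrowded with probability at most $e^{-NJ}$. Moreover, $\mathbb E\exp(c\bar\gamma_t(z))\le e^{CN}$ for all $t,z$.
\end{lemma}

\begin{proof}
Taking $C_0\geq C_*$, we may assume that the pairs $(z_l,k_l)$ have $k_l\ge0$. Put $f^l_t(x)=(t-k_l+1)_+^2e^{-|x-z_l|}$. Let $\tau_l$ be the first $t\in[k_l,k_l+1]$ with $\bar\gamma_t(z_l)>C_0N$, or $k_l+1$ if there is none. The sum $f$ of those $f_t^l$ with $t\le\tau_l$ is bounded by $C$ and satisfies $f(x)\le e^{|x-y|}f(y)$. With $\gamma(f)=\gamma_1(f)+\gamma_2(f)$, this gives
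\[
e^{-\gamma(f)}(\partial_t+L)e^{\gamma(f)}\le\sum_i\sum_{x\in\gamma_i}\big(\partial_tf+Cf-c\,d_if\big)(x).
\]
Since $a_{ii}(0)>0$, we can tile $\R^d$ by small cubes so that $d_i\ge c(q-1)/N$ for the entities in a cube which holds $q$ entities of species $i$. Let $s=(t-k_l+1)_+\le2$. The contribution of $f^l$ and of such a cube, centered at $x$, is at most
\[
e^{-|x-z_l|}(Csq-cs^2q^2/N)\le CNe^{-|x-z_l|}.
\]
Each $f^l$ contributes during at most two units of time, and $\gamma_0(f^l_0)\le CN$. Hence $\mathbb E\exp\sum_l\gamma_{\tau_l}(f^l_{\tau_l})\le e^{CNJ}$, with $C$ independent of $C_0$. Chebyshev's inequality gives the first claim. The second follows from the same computation with $J=1$ and a deterministic time.
\end{proof}

A \emph{test} consists of a number $v>0$ and a predictable function $f$ of time and transition, with $|f|\le\sqrt v/\ell$. Let $I_f$ be the integral of $f$ against the compensated point measure of transitions. The test \emph{fails} if $|I_f|\ge2\ell\sqrt v$ at some time at which the predictable quadratic variation $\av{I_f}$ is at most $v$.

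\begin{lemma}\label{Ltest}
Any $J$ tests located in disjoint space-time regions all fail with probability at most $(2e^{-\ell^2})^J$.
\end{lemma}

\begin{proof}
Fix the signs of the failures. Multiply each $f$ by $\pm\ell/\sqrt v$, stop it when it fails, and let $g$ be the sum. Then $|g|\le1$, so $\exp(I_g-\av{I_g})$ is a supermartingale. The quadratic variations add up because the supports are disjoint. If all the tests fail with the given signs, the supermartingale reaches $e^{J\ell^2}$.
\end{proof}

An integrand that violates $|f|\le\sqrt v/\ell$ is replaced by zero. On the events we consider this never happens.

Define $M_{i,t}$, for all real $t$, by $M_{i,0}=0$ and
\begin{equation}\label{kin}
du_i=(A_iu_i+V_iu_i)\,dt+dM_i .
\end{equation}
For $t\ge0$ this is a martingale. A \emph{cylinder} is the product of a time interval and a ball. We call it \emph{calm} if, for $i=1,2$ and all its points $(t,x),(s,x)$ with $|t-s|\le1$,
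\[
u_{i,t}(B(x,1))\le C_0,\qquad\|M_{i,t}-M_{i,s}\|_x\le\varepsilon .
\]

\begin{lemma}\label{Lcalm}
Consider a cylinder of diameter at most $N^C$ whose part with $t<0$ lies over $B(0,R_0+N^2/3)$. There are $N^{C}$ tests, located in a bounded neighborhood of it, with the following property. If none fails and this neighborhood contains no overcrowded pair, then the cylinder is calm and at most $N^C$ transitions occur in it.
\end{lemma}

\begin{proof}
Use the increments of $M_i(\psi e_k)$, $|k|\le N$, on unit time intervals, with $v=C/N$. For $|k|>N$ these increments are bounded by $C$, by (\ref{kin}). Then (\ref{four}) gives the bound $C\ell N^{-1/2}$ for $t\geq0$. For $t<0$, Definition \ref{Dadm} gives $\|A_iu_i+V_iu_i\|_x\le C\ell^{3/2}N^{-1/2}$. One more test counts the transitions.
\end{proof}

\subsection{Comparison statements}

This subsection is deterministic and takes place in a calm cylinder. A point $(t,x)$ has \emph{depth} $\varrho$ if $[t-\varrho,t]\times B(x,\varrho)$ lies in the cylinder.

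To apply Duhamel's formula to (\ref{kin}), we multiply $u_i$ by a smooth cutoff supported in the cylinder. This creates a bounded source near the lateral boundary. By Proposition \ref{Psem}(a),(d), over times $O(\ell^2)$ a bounded source at distance $c\ell^3$ contributes $O(N^{-10})$. We absorb such terms in $\varepsilon$. Integrals against $dM_i$ are estimated by integration by parts on unit intervals. Since $|\phi*(V_iu_i)|\le Cv_i$, we get in this way, for $0\leq\theta\leq \ell^2$,
\begin{equation}\label{duh}
e^{-C\theta}P^i_\theta v_i(s,\cdot)-C\varepsilon\le v_i(s+\theta,\cdot)\le e^{C\theta}\big(P^i_\theta v_i(s,\cdot)+C\varepsilon\big).
\end{equation}

\begin{lemma}\label{Lhar}
There is $C_1$ with the following property. Let $(t,x)$ have depth $\ell^3$, and let $1\le\sigma\le\ell/(3C_1)$. If $v_i(s,y)\ge e^{-\sigma}$ for some $(s,y)\in[t-\sigma,t]\times B(x,\sigma)$, then $v_i(t,x)\ge e^{-C_1\sigma}$.
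\end{lemma}

\begin{proof}
We take $C_1$ larger than the constants below, so that $e^{-C\sigma}\ge N^{-1/3}\gg\varepsilon$. The upper bound in (\ref{duh}) gives $(P^i_\sigma v_i(s-\sigma,\cdot))(y)\ge e^{-C\sigma}$. As $v_i$ is bounded, Proposition \ref{Psem}(a) yields a point $y'\in B(y,C\sigma)$ with $v_i(s-\sigma,y')\ge e^{-C\sigma}$. The integral of $v_i(s-\sigma,\cdot)$ over $B(y',2)$ is then at least $u_{i,s-\sigma}(B(y',1))\ge e^{-C\sigma}$. Now apply the lower bound in (\ref{duh}) with $\theta=t-s+\sigma$, and Proposition \ref{Psem}(b).
\end{proof}

The next statement says that the two species together leave no holes.

\begin{lemma}\label{Lfill}
There are $c_*\in(0,\min_i\kappa_i/2)$ and $t_0$ with the following property. Let $(s,y)$ and $(t,x)$ have depth $2\ell^3$, and let $t-s\ge t_0(1+|x-y|)$. If $(v_1+v_2)(s,y)\ge c_*$, then $(v_1+v_2)(t,x)\ge c_*$.
\end{lemma}

\begin{proof}
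By Proposition \ref{Pbump}(a), fix a constant $\varrho$ such that $A_i\Phi_\varrho\ge-\frac14r_i\Phi_\varrho$. Put $X=\Phi_\varrho*(v_1+v_2)$. By Lemma \ref{Lhar} with constant $\sigma$, a positive lower bound on $v_i$ at one point gives one on any ball of fixed radius around it. Hence there is $c_1>0$ such that $X(t,x)\le c_1$ forces $V_i\ge r_i/2$ on $B(x,\varrho+1)$ for both $i$.

While $X(\cdot,x)\le c_1$, its drift is therefore at least $cX$, and its noise has increments $O(\varepsilon)$ on unit intervals. Starting from any fixed positive level, it reaches $c_1$ in a bounded time, and afterwards stays above $c_1/2$. By Lemma \ref{Lhar} again, $X(t,x)\ge c_1/2$ implies $X(t,\cdot)\ge c$ on $B(x,1)$, and also $(v_1+v_2)(t,x)\ge c_*$ for a small constant $c_*$. Finally, the hypothesis gives $X(s,y)\geq c$. We now move from $y$ to $x$ in unit steps.
\end{proof}

Call a calm cylinder \emph{filled} if $v_1+v_2\ge c_*$ on it. In the rest of this section, depth refers to a filled cylinder. Write $\kappa=\kappa_2$ and $\xi=u_2-\kappa$.

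\begin{lemma}\label{Lrel}
Let $(t,x)$ have depth $\ell^3$, let $\sigma\le\ell^2$, and let $v_1\le\alpha$ on $[t-\sigma,t]\times B(x,\sigma)$. Then $\|\xi_t\|_x\le C(\alpha+\varepsilon+e^{-c\sigma})$.
\end{lemma}

\begin{proof}
We first claim that, given $\epsilon_0>0$, we have $\|\xi_t\|_x\le\epsilon_0$ once $\alpha$ is small and $\sigma,N$ are large. Otherwise, we translate a sequence of counterexamples to the origin and pass to a vague limit in (\ref{kin}). This gives uniformly locally bounded measures $\rho_t$, $t\le0$, with
\[
\dot\rho=A_2\rho+(r_2-a_{22}*\rho)\rho,\qquad\phi*\rho\ge c_*,\qquad\|\rho_0-\kappa\|_0\ge\epsilon_0 .
\]
Let $\nu'$ be the absolutely continuous part of $\nu_2$. By Assumption \ref{A}(i), $\dot\rho\le\nu'*\rho-m_2\rho$. Integrating from $-\infty$, we see that $\rho$ has a bounded density. This density is bounded away from zero, because $\rho_t\ge e^{-C}P^2_1\rho_{t-1}$.

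Put $\omega(x)=e^{-\theta|x|}$, $\zeta=\omega(\rho-\kappa)$ and $\mathcal H=\int\omega^2(\rho-\kappa-\kappa\log(\rho/\kappa))\,dx$. Then $\mathcal H$ is comparable to $\|\zeta\|_{L^2}^2$, and
\[
\dot{\mathcal H}=\int\omega^2\Big(1-\frac\kappa\rho\Big)A_2\rho\,dx-\int\omega^2(\rho-\kappa)\,a_{22}*(\rho-\kappa)\,dx .
\]
Symmetrize the first integral, and note that $\omega$ varies by a factor $1+O(\theta)$ over the range of the kernels. We obtain
\[
\dot{\mathcal H}\le-\int(cD_2+\hat a_{22}-C\theta)|\hat\zeta|^2\dk\le-c\mathcal H
\]
for small $\theta$. Since $\mathcal H$ is bounded on $(-\infty,0]$, it vanishes. This contradiction proves the claim.

To prove the lemma, we may assume that $\alpha$ is small and $\sigma$ is large. By (\ref{kin}), $d\xi=(A_*\xi+f)dt+dM_2$, where
\[
f=-(a_{22}*\xi)\,\xi+(\bar s_2/N-a_{21}*u_1)\,u_2 .
\]
Let $s\in[t-\sigma/2,t]$. By the claim, $\|f_s\|_y\le C(\epsilon_0\|\xi_s\|_y+\alpha+1/N)$ for $y\in B(x,\sigma/2)$. Elsewhere, $\|f_s\|_y\le C$. With $\theta$ from Proposition \ref{Psem}(d), let $\Omega$ be the supremum of $e^{-\theta(t-s+|y-x|)}\|\xi_s\|_y$ over such $s$ and all $y$. Duhamel's formula gives
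\[
\Omega\le C\big(e^{-\theta\sigma/2}+\epsilon_0\Omega+\alpha+\varepsilon\big).
\]
It remains to choose $\epsilon_0=1/(2C)$.
\end{proof}

\begin{corollary}\label{Csp}
There is $\varsigma\in(0,1/3)$ such that:
\begin{itemize}
\item[(a)] if $(t,x)$ has depth $2\ell^3$ and $v_1(t,x)<N^{-1/3}$, then $|V_1|\le N^{-\varsigma}$ on $B(x,1)$ at time $t$;
\item[(b)] if $(t,x)$ has depth $\ell^4$ and $v_1(t,\cdot)\le N^{-1/2}$ on $B(x,\ell^3)$, then $\|\xi_t\|_x\le C\delta$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take $\sigma=\ell/(3C_1)$. By Lemma \ref{Lhar}, $v_1<e^{-\sigma}$ on $[t-\sigma,t]\times B(x,\sigma)$. Apply Lemma \ref{Lrel}, with $\sigma/2$, at the points near $x$, and use $V_1=-a_{12}*\xi-a_{11}*u_1+\bar s_1/N$.

(b) By Lemma \ref{Lrel}, it suffices to show that $v_1<\delta$ on $[t-\ell^2,t]\times B(x,\ell^2)$. Suppose that $v_1(s,y)\ge\delta$ at a point of this set. Then some ball of radius $1/8$ near $y$ has $u_{1,s}$-mass at least $c\delta$, so $v_1(s,\cdot)\ge c\delta$ on that ball.

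Let $\zeta_{t'}=\int_s^{t'}P^1_{t'-s'}\,\phi*dM_{1,s'}=\tO(\varepsilon)$ and $f=\min\{v_1-\zeta,\delta\}$. By (a), $\partial_{t'}f\ge A_1f-2\delta N^{-\varsigma}$ on $B(x,2\ell^3)$. Therefore
\[
\int_{B(y,\ell^2)}f_t\,dx\ge\int_{B(y,\ell^2)}P^1_{t-s}f_s\,dx-o(\delta)\ge c\delta .
\]
By hypothesis, the left-hand side is at most $\tO(N^{-1/2})$, which is a contradiction.
\end{proof}

\section{The Correction Lemma}\label{Scor}

Write $\eta=\gamma_1$, $P_t=P^1_t$, $U=\phi*\eta$ and $S=\phi*(V_1\eta)$, so that $LU=A_1U+S$. Our aim is to replace $S$ by $\lambda_1U/N$. Set
\[
\tau=\ell^{2d+6},\qquad K=\ell^2\sqrt\tau,\qquad K_1=3\ell^2K .
\]

\subsection{The statement}

For a fixed constant $C_2$, call a point $x$ \emph{regular} for $\gamma$ if
\begin{equation}\label{reg}
\eta(B(x,6K))\le C_2nK^d,\qquad\|\xi\|_y\le C_2\delta\quad\text{for }y\in B(x,5K).
\end{equation}

\begin{lemma}[Correction]\label{Lcor}
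There are a function $Y(x)=Y(x,\gamma)$ and a vector field $J(x)=J(x,\gamma)$ with the following properties. They are smooth in $x$, depend only on the part of $\gamma$ in $B(x,4K)$, and vanish if $\eta(B(x,2K))=0$. For any fixed $C_2$, at regular points
\begin{equation}\label{corr}
S+LY=\frac{\lambda_1+o(1)}N\,U+\dv J,
\end{equation}
\[
|Y|+|\nabla Y|=\tO(\delta)\,\eta(B(x,K)),\qquad|J|+|\dv J|=\tO(\delta^2).
\]
At such points, a transition of species $1$ changes $Y$ by $\tO(\delta)$, and one of species $2$ changes it by $\tO(1/N)$.
\end{lemma}

\subsection{The proof}

We have
\[
V_1=-a_{12}*\xi+\frac{\bar s_1-a_{11}*\eta}N,\qquad V_2=-a_{22}*\xi+\frac{\bar s_2-a_{21}*\eta}N .
\]
Near a regular point both are $\tO(\delta)$. Note that $1/N\le\delta^2$ and $\tO(\delta^3)=o(1/N)$.

No transition involves both species. Hence, for a function $F(y,\xi)$,
\begin{equation}\label{g1}
L\sum_{y\in\eta}F(y,\xi)=\sum_{y\in\eta}\big((A_1^y+V_1(y)+L)F\big)(y,\xi),
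\end{equation}
where a superscript shows the variable on which an operator acts. Let $f(z)$ and $g(z,z')$ be supported within distance $4K$ of a regular point, with derivatives of size $\tO(1)$. Directly from (\ref{L}),
\begin{align}
L\xi(f)&=\xi(A_*f)-\xi(f\,a_{22}*\xi)+\frac\kappa N\big(\bar s_2\av f-\eta(a_{21}*f)\big)+\tO(\delta^3),\label{g2}\\
L\xi^{\otimes2}(g)&=\xi^{\otimes2}\big((A_*^z+A_*^{z'})g\big)+\frac{2\kappa}N\int G_2(k)\,\hat g(k,-k)\dk+\tO(\delta^3).\label{g3}
\end{align}
The integral in (\ref{g3}) comes from the product of the jumps of the two factors. In this term we have replaced $u_2$ by $\kappa$ and $d_2$ by $\av{b_2}$.

Define
\begin{align*}
H(y,z)&=\int_0^\infty(P_t\otimes Q_t)\big[\phi(y)a_{12}(y-z)\big]\,dt,& h(z)&=\int H(y,y+z)\,dy,\\
\Xi(z,z')&=h(z)\big(a_{12}(z')+a_{22}(z-z')\big),& q&=a_{11}-\kappa\,h*a_{21},\\
W(z,z')&=\int_0^\infty\!\!\int\big((Q_t\otimes Q_t)\Xi\big)(z-y,z'-y)\,P_t(dy)\,dt,&\Pi&=\int_0^\tau P_{2t}q\,dt .
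\end{align*}
Then $\hat h=\hat h_1$ and $\hat q(k)=O(|k|^2)$. Write $W_y=W(\cdot-y,\cdot-y)$, and similarly $\Xi_y$. By construction,
\begin{equation}\label{pois}
\begin{gathered}
(A_1^y+A_*^z)H=-\phi(y)a_{12}(y-z),\qquad(A_1^y+A_*^z+A_*^{z'})W_y=-\Xi_y,\\
2A_1\Pi=P_{2\tau}q-q,\qquad\hat W(k,-k)=\frac{\hat h\hat a_{12}+\av h\hat a_{22}}{2(D_2+\kappa\hat a_{22})},\qquad\hat\Pi=\frac{1-e^{-2\tau D_1}}{2D_1}\,\hat q .
\end{gathered}
\end{equation}
By Proposition \ref{Psem}(a),(d), the kernels $H,h,\Xi,q,W$ and their derivatives decay exponentially. The functions $\Pi$, $P_{2\tau}q$ and their derivatives are bounded by $C\tau e^{-|z|/\sqrt\tau}$. We cut all these kernels off smoothly, in each argument, between distances $K/2$ and $K$. The relations above then hold up to errors that are $O(N^{-10})$ in every fixed $C^j$ norm, and we omit these errors.

Set $Y=Y_1+Y_2+Y_3$, where
\begin{gather*}
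Y_1(x)=-\sum_{y\in\eta}\xi\big(H(y-x,\cdot-x)\big),\qquad Y_2(x)=\sum_{y\in\eta}\phi(y-x)\,\xi^{\otimes2}(W_y),\\
Y_3(x)=-\frac1N\sum_{y\in\eta}\sum_{y'\in\eta}\phi(y-x)\,\Pi(y-y').
\end{gather*}
The bounds on $Y$ and on its jumps are immediate from (\ref{reg}).

We next write $S+LY=\sum_{y\in\eta}f_y$. For $LY_1$ and $LY_2$ the summands are given by (\ref{g1}). For $LY_3$, the drift is a sum over pairs $(y,y')$, with $A_1^y+A_1^{y'}+V_1(y)+V_1(y')$ applied to the kernel; we assign each pair to $y$. The product of the jumps is assigned to the entity that makes the transition. Each $f_y$ is smooth, is supported in $B(y,K+C)$, and depends on $\gamma$ only in $B(y,2K+C)$.

Let $y$ be within distance $K+C$ of a regular point. The only term of $S$ that is not $\tO(\delta^2)$ is $-\phi(y-x)(a_{12}*\xi)(y)$. By (\ref{g1}), (\ref{g2}) and (\ref{pois}), it cancels the only such term of $LY_1$, for every $x$. Hence $\sup|f_y|=\tO(\delta^2)$.

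We now compute $\av{f_y}$ up to $\tO(\delta^3)$. Integration over $x$ turns $\phi(y-x)$ into $1$ and $H(y-x,z-x)$ into $h(z-y)$. By (\ref{g2}), the contribution of $S+LY_1$ is
\[
\xi^{\otimes2}(\Xi_y)+\frac1N\big(\bar s_1-\kappa\av h\bar s_2-(q*\eta)(y)\big).
\]
By (\ref{g3}) and (\ref{pois}), the contribution of $LY_2$ is
\[
-\xi^{\otimes2}(\Xi_y)+\frac\kappa N\int\frac{G_2\,(\hat h\hat a_{12}+\av h\hat a_{22})}{D_2+\kappa\hat a_{22}}\dk .
\]
The contribution of $LY_3$ is
\[
-\frac2N\Big((A_1\Pi*\eta)(y)+\int G_1\hat\Pi\dk\Big)=\frac1N\big((q-P_{2\tau}q)*\eta\big)(y)-\frac1N\int\frac{G_1\hat q}{D_1}\big(1-e^{-2\tau D_1}\big)\dk .
\]
Since $\hat q(k)=O(|k|^2)$, we have $\|P_{2\tau}q\|_\infty\le C\tau^{-1-d/2}$. By (\ref{reg}),
\[
|(P_{2\tau}q*\eta)(y)|\le C\tau^{-1-d/2}nK^d=C\ell^{-2}.
\]
The term with $e^{-2\tau D_1}$ is $o(1/N)$ by dominated convergence. Adding the three contributions and using $\kappa\av h=r_1/r_2$, we get $\av{f_y}=(\lambda_1+o(1))/N$.

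Finally,
\[
f_y(x)-\av{f_y}\phi(x-y)=\int\phi(z)\big[f_y(x)-f_y(x-z)\big]dz+\int f_y(z)\big[\phi(x-z)-\phi(x-y)\big]dz .
\]
For any smooth $f$, we have $f(x)-f(x-z)=\dv\int_0^1zf(x-\theta z)\,d\theta$. The right-hand side above is therefore $\dv J_y$, where $J_y$ is supported in $B(y,K+C)$ and $|J_y|+|\dv J_y|=\tO(\sup|f_y|)$. Setting $J=\sum_{y\in\eta}J_y$ gives (\ref{corr}).\hfill$\square$

\subsection{The cutoff}

Call $y$ a \emph{dense} point if $U\ge3n$ on $B(y,1/8)$. Let $\mathcal N$ be the set of points within distance $K_1$ of a dense point. If $y$ is not dense, then $\eta(B(y,1/8))\le Cn$. Put
\[
\psi_0(z)=e^{-\sqrt{1+|z|^2}}\,\vartheta(|z|/\ell^2),\qquad\Sigma(x)=\frac c{nK^d}\sum_{y\in\eta}\psi_0\Big(\frac{y-x}K\Big),
\]
with $c$ so small that $\Sigma\le1$ outside $\mathcal N$. Set $\chi=\vartheta(\Sigma-1)$, $\tilde Y=\chi Y$ and $\tilde J=\chi J$.

\begin{corollary}\label{Ccut}
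Let $(t,x)$ have depth $\ell^5$ in a filled cylinder and be at distance at least $2K_1$ from its lateral boundary. If $\Sigma(x)\le4$, then $x$ is regular. In every case, $\tilde Y=\tO(\delta)$, while $\tilde J$, $\dv\tilde J$ and the rate of the quadratic variation of $\tilde Y$ are $\tO(\delta^2)$. Moreover,
\begin{equation}\label{cut}
S+L\tilde Y-\dv\tilde J=\chi\,\frac{\lambda_1+o(1)}N\,U+(1-\chi)S+\tO(\delta)\mathbf 1_{\mathcal N}.
\end{equation}
\end{corollary}

\begin{proof}
If $\Sigma(x)>4$, then $\chi$ vanishes near $x$, both before and after any transition. There is then nothing to prove.

Let $\Sigma(x)\le4$. This gives the first bound in (\ref{reg}), and Corollary \ref{Csp}(b) gives the second. A transition of species $1$ at $y\in B(x,K_1)$ changes $\Sigma(x)$ by at most $C(\psi_0((y-x)/K)+e^{-\ell^2/2})/(nK^d)$. Other transitions do not change it. The rate per entity is bounded, so the sum over transitions of the rate times the absolute jump of $\chi(x)$ is at most $C$. If $x\notin\mathcal N$, these jumps and $\nabla\chi(x)$ vanish. Hence
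\[
L\tilde Y=\chi LY+\tO(\delta)\mathbf 1_{\mathcal N},\qquad\dv\tilde J=\chi\dv J+\tO(\delta^2)\mathbf 1_{\mathcal N},
\]
and (\ref{cut}) follows from (\ref{corr}). The transitions that change $Y(x)$ have total rate $\tO(1)$ for species $1$ and $\tO(N)$ for species $2$. Together with the bounds on the jumps, this gives the quadratic variation.
\end{proof}

\section{The Evolution on a Bounded Time Interval}\label{Sbl}

\subsection{Removing the noise}

Let $\sqrt N\le R\le N^{3/2}$ and $N\le T\le N\ell^2$. The \emph{block} at $(0,0)$ is the cylinder $[-3\ell^5,T+\ell]\times B(0,9R)$. Everything below applies equally to its translates by $(kT,x)$, where $k\ge0$ is an integer and $|x|\le R_0$. We shall assume that
\begin{equation}\label{W1}
v_1+v_2\ge c_*\quad\text{on }[-\ell^5,0]\times B(0,5R).
\end{equation}

Write $dU=dI^+-dI^-$. Here $I^+(x)$ adds up $\phi(x-y)$ over the positions $y$ of newborn entities of species $1$, and $I^-(x)$ does so over those that split or die. The compensators of $I^\pm$ have rates
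\[
\alpha^+=\nu_1*U,\qquad\alpha^-=2\av{b_1}U-S .
\]
Choose $C_3\ge6\av{b_1}$ so that, away from the boundary of a calm cylinder, $U(x)\le3n$ implies $\alpha^-(x)\le C_3n$. Let $\chi^\pm=\min\{1,C_3n/\alpha^\pm\}$, evaluated just before the current time, and let $\vartheta_R(x)=\vartheta(|x|/(2R))$. Define
\begin{align}
Z_t={}&\int_0^tP_{t-s}\big[\dv(\vartheta_R\tilde J_s)-\vartheta_RL\tilde Y_s\big]\,ds\label{Z}\\
&+\int_0^tP_{t-s}\Big[\vartheta_R\chi^+(dI^+_s-\alpha^+ds)-\vartheta_R\chi^-(dI^-_s-\alpha^-ds)\Big].\nonumber
\end{align}

\begin{lemma}\label{LZ}
There are $N^C$ tests located in the block with the following property. Call the block \emph{good} if none of them fails and it contains no overcrowded pair. If the block is good and (\ref{W1}) holds, then $[-2\ell^5,T]\times B(0,8R)$ is calm, $[-\ell^5,T]\times B(0,5R)$ is filled, and
\[
|Z|\le C\ell^{7/2}=o(n)\quad\text{on }[0,T]\times B(0,2R).
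\]
\end{lemma}

\begin{proof}
We include the tests of Lemma \ref{Lcalm}. The first two claims then follow from that lemma and Lemma \ref{Lfill}. In particular, Corollary \ref{Ccut} applies on $[0,T]\times B(0,4R)$.

By Proposition \ref{Psem}(c), the term with $\tilde J$ in (\ref{Z}) is $\tO(\delta^2\sqrt T)=o(1)$. Let $M^Y$ be the martingale part of $\tilde Y$. Integration by parts gives
\[
-\int_0^tP_{t-s}\vartheta_RL\tilde Y_s\,ds=P_t\vartheta_R\tilde Y_0-\vartheta_R\tilde Y_t-\int_0^tA_1P_{t-s}\vartheta_R\tilde Y_s\,ds+\int_0^tP_{t-s}\vartheta_R\,dM^Y_s .
\]
The first three terms on the right are $\tO(\delta)$, again by Proposition \ref{Psem}(c).

Two stochastic integrals remain. If $f$ is supported in a ball of radius $\varrho\ge1$, the Cauchy-Schwarz inequality gives
\[
(P_sf)^2\le C\varrho^d(1+s)^{-d/2}P_s(f^2).
\]
We apply this to the jump $f$ of the integrator at each possible transition. In the second line of (\ref{Z}), we have $\varrho\le C$ and $|f|\le C$. The sum of $f(x)^2$ weighted by the rates is at most $C(\chi^+\alpha^++\chi^-\alpha^-)\le Cn$. For $M^Y$, we have $\varrho\le K_1$, and this sum is $\tO(\delta^2)$. For fixed $(t,x)$, the two integrals together thus have bounded jumps, and their predictable quadratic variation is at most
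\[
Cn\int_0^T(1+s)^{-d/2}ds\le Cn\ell,
\]
because $d\ge2$. A test with $v=Cn\ell$ bounds their sum by $C\ell^{7/2}$, for every upper limit of integration not exceeding $t$.

We include these tests for all $(t,x)$ in a grid of mesh $N^{-C'}$. The integrands are Lipschitz in $(t,x)$ with constant $N^C$. The number of transitions and their total rate are at most $N^C$. For large $C'$, the bound therefore extends to all $(t,x)$.
\end{proof}

Set $w=U-Z$. On $B(0,2R)$,
\begin{equation}\label{w}
dw=(1-\chi^+)dI^+-(1-\chi^-)dI^-+\big[\chi^+\alpha^+-\chi^-\alpha^--A_1Z+L\tilde Y-\dv\tilde J\big]dt .
\end{equation}

\subsection{Growth}

Fix an integer $p\ge8/\varsigma$ and put
\[
g=1-(1-U/n)_+^{2p}\in[0,1],\qquad\Theta_t(x)=R^{-d}(\Phi_R*g_t)(x).
\]
Given $g_0>0$, call $(t,x)$ \emph{wet} if $\Theta_t(x)\ge g_0$ and (\ref{W1}), translated to $(t,x)$, holds.

\begin{lemma}\label{Lgrow}
Let $\lambda_1>0$. There are constants $M,M'\geq1$, $\epsilon_1>0$ and $g_0\in(0,\av{\Phi_1}/2)$ such that the following holds with $R=M\sqrt N$ and $T=M'N$. Suppose that $(0,0)$ is wet and its block is good. Then $(T,x_0)$ is wet for all $|x_0|\le\epsilon_1R$, and $\eta_t(B(0,R+1))\ge1$ for all $t\in[0,T]$.
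\end{lemma}

\begin{proof}
Let $|x_0|\le R/2$. Since $T\gg R$, Lemma \ref{Lfill} gives (\ref{W1}) at $(T,x_0)$. It remains to study $\Theta$.

\emph{Step 1: a pointwise inequality.} Put $E=(1-w/n)_+^p$. If $U(x)\le3n$ before a transition, then $\chi^-=1$, so $w(x)$ can only jump upwards. If $U(x)>3n$, then $E(x)=0$ before and after the transition. Thus $E$ jumps only downwards.

Where $w<n$, we have $U\le2n$. Hence $\chi^-=1$, and $|S|\le2nN^{-\varsigma}$ by Corollary \ref{Csp}(a). Also $\chi^+\alpha^+\ge\nu_1*\min\{U,2n\}$ and $\min\{U,2n\}-Z\ge\min\{w,n\}$. By (\ref{w}) and (\ref{cut}), between transitions and at such points of $B(0,7R/4)$,
\[
\partial_tw\ge\nu_1*\min\{w,n\}-2\av{b_1}w+\frac{\lambda_1}{2N}U-N^{-\varsigma/2}\mathbf 1_{\mathcal N}.
\]
As $E$ is a convex nonincreasing function of $w$, we get, at all points of this ball,
\[
\partial_tE\le A_1E-\frac pn\Big(1-\frac wn\Big)_+^{p-1}\Big(\frac{\lambda_1}{2N}U-N^{-\varsigma/2}\mathbf 1_{\mathcal N}\Big).
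\]
Put $\bar g=1-E^2$, so that $\bar g=g+o(1)$ by Lemma \ref{LZ}. Put also
\[
\mathcal D(x)=\int(E(x+z)-E(x))^2\nu_1(dz)=\big(A_1(E^2)-2EA_1E\big)(x).
\]
We have $2p(U/n)(1-U/n)_+^{2p-1}\ge g(1-g)$. Considering $y\ge N^{-\varsigma/4}$ and $y<N^{-\varsigma/4}$ separately, we also find that $N^{-\varsigma/2}y^{2p-1}\le N^{-\varsigma/4}y^{2p}+N^{-2}$ for $y\geq0$. Therefore
\begin{equation}\label{key}
\partial_t\bar g\ge A_1\bar g+\mathcal D+\frac{\lambda_1}{2N}g(1-g)-N^{-\varsigma/4}E^2\mathbf 1_{\mathcal N}-o(1/N),
\end{equation}
and $\bar g$ jumps only upwards. We integrate (\ref{key}) against $\Phi=\Phi_R(\cdot-x_0)$.

\emph{Step 2: the error near dense points.} Tile $\R^d$ by cubes $\Delta$ of side $K_1$. If $\Delta$ meets $\mathcal N$ and the support of $\Phi$, the concentric cube $4\Delta$ contains a ball of radius $1/8$ on which $E=0$. Proposition \ref{Pbump}(b) then gives $\int_\Delta E^2\le CK_1^{d+2}\int_{4\Delta}\mathcal D$. Since $\sqrt\Phi$ is $2/R$-Lipschitz, $\sup_\Delta\Phi\le2\inf_{4\Delta}\Phi+CK_1^2R^{-2}$. Using $\mathcal D\le C$, we obtain
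\begin{equation}\label{hardy}
N^{-\varsigma/4}\int_{\mathcal N}\Phi E^2\le\tO(N^{-\varsigma/4})\Big(\int\Phi\mathcal D+R^{d-2}\Big)\le\frac12\int\Phi\mathcal D+o(R^d/N).
\end{equation}

\emph{Step 3: the reaction term.} Cover $B(x_0,\theta_0R)$ by disjoint cubes $\Delta$ of side $\varrho=\epsilon_2\sqrt N$, where $\epsilon_2\leq1$. For large $M$, we have $\Phi\ge c_0$ on these cubes, with $c_0>0$ independent of $M$. By Proposition \ref{Pbump}(b), applied to $\bar g$,
\[
\int_\Delta g^2\le C\varrho^2\int_\Delta\mathcal D+\varrho^{-d}\Big(\int_\Delta g\Big)^2+o(\varrho^d).
\]
Choose $\epsilon_2$ so that $C\lambda_1\epsilon_2^2\le1$, and set $g_0=c_0(\epsilon_2/M)^d/4$. If $\Theta_t(x_0)\le2g_0$, then $\varrho^{-d}\int_\Delta g\le1/2$ for each $\Delta$. In this case
\begin{equation}\label{react}
\frac12\int\Phi\mathcal D+\frac{\lambda_1}{2N}\int\Phi g(1-g)\ge\frac{c_0\lambda_1}{4N}\int_{B(x_0,\theta_0R)}g-o(R^d/N).
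\end{equation}

\emph{Step 4: conclusion.} By Proposition \ref{Pbump}(a),
\[
\int\Phi A_1\bar g\ge\frac c{M^2N}\int\Phi g-\frac C{M^2N}\int_{B(x_0,\theta_0R)}g-o(R^d/N).
\]
Fix $M$ so large that $C/M^2\le c_0\lambda_1/4$ and $g_0<\av{\Phi_1}/2$. Let $\bar\Theta_t=R^{-d}\int\Phi\bar g_t=\Theta_t(x_0)+o(1)$. By (\ref{key}), (\ref{hardy}) and (\ref{react}), $\bar\Theta$ increases at rate at least $c_2/N$ while it lies in $[g_0/4,3g_0/2]$, for a constant $c_2>0$. It has no downward jumps.

The function $\Theta_0$ is $C/R$-Lipschitz. Hence $\Theta_0(x_0)\ge g_0/2$ for $|x_0|\le\epsilon_1R$, if $\epsilon_1$ is small. It follows that $\Theta_t(x_0)\ge g_0/4$ on $[0,T]$, and that $\Theta_T(x_0)\ge g_0$ if $M'\ge2g_0/c_2$. Finally, $\Theta_t(0)>0$ implies $\eta_t(B(0,R+1))\ge1$.
\end{proof}

\subsection{Decay}

\begin{lemma}\label{Ldec}
Let $\lambda_1<0$, and let $\gamma_0$ be $(1,N)$-admissible. Then species $1$ is extinct at time $T=N\ell^2$ with probability $1-o(1)$.
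\end{lemma}

\begin{proof}
Take $R=N^{3/2}$. Condition (\ref{W1}) holds by admissibility. By Lemmas \ref{Lover} and \ref{Ltest}, the block is good with probability $1-o(1)$. The process $e^{-Ct}\sum_{y\in\eta_t}e^{|y|}$ is a supermartingale. Hence, with probability $1-o(1)$, species $1$ stays in $B(0,R/2)$ up to time $T$.

Suppose that both events occur. The sources in (\ref{Z}) then vanish outside $B(0,R)$, so (\ref{w}) holds on all of $\R^d$. As long as $U<3n$ everywhere, we have $\mathcal N=\emptyset$ and $\chi=\chi^\pm=1$. Up to and including the first time at which this fails, $w$ is continuous and
\[
\partial_tw=A_1w+\frac{\lambda_1+o(1)}NU\le A_1w .
\]
Thus $w\le2n$ and $U\le2n+o(n)$, so this first time exceeds $T$. By Corollary \ref{Ccut}, all points of $B(0,R)$ are regular throughout $[0,T]$.

Let $t_*$ be the first time at which species $1$ leaves $B(0,R/2)$ or some point of $B(0,R)$ is not regular. We have shown that $\mathbb P(t_*\le T)=o(1)$. Put $X=\int(U+Y)\,dx$. By Lemma \ref{Lcor}, $LX=(\lambda_1+o(1))\av\eta/N$ before $t_*$. The same lemma, with $2C_2$ in place of $C_2$, gives $X=(1+o(1))\av\eta$ up to and including $t_*$. Therefore $e^{|\lambda_1|t/(2N)}X_t$, stopped at $t_*$, is a nonnegative supermartingale. Consequently,
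\[
\mathbb P(\eta_T\ne0,\ t_*>T)\le CnN^de^{-|\lambda_1|\ell^2/2}=o(1).\qedhere
\]
\end{proof}

\section{The Global Evolution}\label{Sgl}

\subsection{Comparison with oriented percolation}

Let $\lambda_1>0$, and let $R,T,\epsilon_1$ be as in Lemma \ref{Lgrow}. Fix $x\in\R^d$ and a unit vector $\mathbf e$. To a site $(z,k)\in\Z\times\{0,1,\dots\}$ we attach the point $(kT,x+\epsilon_1Rz\mathbf e)$ and its block. A site is \emph{bad} if its block is not good. Blocks with $k\ge1$ involve no negative times, so Lemma \ref{Lgrow} applies to them at any position.

Any set of $J$ blocks contains $cJ$ disjoint ones. If these are all bad, then at least half of them contain an overcrowded pair, or at least half have a failed test. By Lemmas \ref{Lover} and \ref{Ltest} and a union bound,
\begin{equation}\label{prod}
\mathbb P(J\text{ given sites are all bad})\le p_N^J,\qquad p_N=e^{-c\ell^2}.
\end{equation}
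An \emph{upward path} has steps $(z,k)\to(z',k+1)$ with $|z'-z|\le1$. Downward paths are defined in the same way, and sites with $k<0$ are declared good.

\begin{lemma}\label{Lperc}
Consider $J$ consecutive sites on one level. The probability that no infinite upward path of good sites starts at one of them is at most $p_N^{J/4}$. The same holds for downward paths.
\end{lemma}

\begin{proof}
Consider the sites that can be reached from the given ones by upward paths on which all sites, except possibly the last, are good. If there is no infinite path, their unit squares form a finite edge-connected set. Its outer boundary is a closed curve of some length $m\ge2J$, which contains the bottom edges of the given sites.

Each top edge of this curve belongs to a bad square. Each vertical edge either belongs to a bad square or is adjacent to a bottom edge of the curve. There are equally many top and bottom edges. The curve therefore determines at least $m/6$ bad squares. By (\ref{prod}), the probability is at most $\sum_{m\ge2J}3^mp_N^{m/6}\le p_N^{J/4}$. The downward case is identical.
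\end{proof}

\subsection{Completing the proof}

Let $\gamma_0$ be $(i,R_0)$-admissible, with $i=1$ or $i=2$. In both cases $U\ge n/2$ on $B(0,R_0-1)$, so $g\ge1/2$ there. Since $c_*<\min_j\kappa_j/2$ and $g_0<\av{\Phi_1}/2$, all points $(0,x)$ with $|x|\le R_0/2$ are wet. By Lemma \ref{Lgrow}, wetness propagates along upward paths of good sites. Lemma \ref{Lperc} then gives
\begin{equation}\label{surv}
\mathbb P(\gamma_{1,t}\ne0\text{ for all }t\ge0)\ge1-p_N^{1/4}\qquad\text{if }\lambda_1>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tinv}]
The initial configuration is $(i,N)$-admissible with probability $1-o(1)$. Apply (\ref{surv}) or Lemma \ref{Ldec} to species $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcoex}]
(b) By (\ref{surv}), applied to each species, both survive with probability $1-o(1)$ from any admissible configuration. There is a lattice configuration which remains admissible when its points are slightly moved.

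Every entity dies at a positive rate. It also splits at a positive rate with one daughter in any prescribed open set close to it. By a finite sequence of such transitions we can multiply entities, move them into any open sets, and remove the surplus. Hence an admissible configuration is reached with positive probability from any finite configuration containing both species. The Markov property gives the claim.

(a) Fix a large $N$. For an integer $l\ge N$, start from a $(1,l^2)$-admissible configuration. Let $\mu_l$ be the law of $\gamma_t$ translated by $-x$, where $(t,x)$ is uniform in $[0,l]\times B(0,l)$. By Lemma \ref{Lover}, the local numbers of entities have exponential moments bounded uniformly in $l$. Hence a subsequence of $\mu_l$ converges weakly to a measure $\mu$, which is translation invariant and has finite local moments.

The function $LF^\theta$ is continuous on $\Gamma$ and is bounded by a quadratic polynomial in the number of entities in a ball. By Dynkin's formula, $|\mu_l(LF^\theta)|\le1/l$. Uniform integrability gives $\mu(LF^\theta)=0$, so $\mu$ is a stationary state.

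Now fix $J$. Given $(t,x)$ as above, consider the sites $(z,\lfloor t/T\rfloor)$, $0\le z<J$, attached to $x$. With probability at least $1-p_N^{J/4}$, one of them starts an infinite downward path of good sites. For large $l$, this path meets level $0$ at a wet site. By Lemma \ref{Lgrow}, species $1$ is then present in $B(x,(J+2)R)$ at time $t$. Presence in a closed ball is a closed event, so
\[
\mu\big(\gamma_1(B(0,(J+2)R))\ge1\big)\ge1-p_N^{J/4}.
\]
Letting $J\to\infty$ gives $\mu(\gamma_1\ne0)=1$. In the same way, $\mu(\gamma_2\ne0)=1$. A translation invariant point process is almost surely either empty or infinite, which completes the proof.
\end{proof}

\appendix

\section{The proofs of Propositions \ref{Psem} and \ref{Pbump}}

\begin{proof}[Proof of Proposition \ref{Psem}]
The measure $P_t$ is the compound Poisson law with L\'evy measure $t\nu_i$. Claim (a) holds because $\nu_i$ is even and compactly supported. For (b), note that $\nu_i^{*l}\ge c^l\,dz$ on $B(0,cl)$, and keep a single term of the Poisson series, with $l$ a large multiple of $t$.

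For (c), $\nu_i$ dominates $c\varphi$ for some smooth, even, compactly supported probability density $\varphi$. Thus $P_t$ has the convolution factor $e^{-ct}\sum_l(ct)^l\varphi^{*l}/l!$. The claim follows from the classical bounds $\|\varphi^{*l}\|_\infty\le Cl^{-d/2}$ and $\|\nabla^j\varphi^{*l}\|_{L^1}\le Cl^{-j/2}$, together with $\|A_i\pi_t\|_{L^1}\le C\|\nabla^2\pi_t\|_{L^1}$.

For (d), write $A_*f=\varphi*f-\alpha f$, where now $\alpha>0$ and $\varphi$ is bounded and compactly supported. The symbol $\hat\varphi-\alpha=-(D_2+\kappa_2\hat a_{22})$ is at most $-2c$. Its real part is therefore at most $-c$ in a complex strip around $\R^d$. In this strip, the Fourier transform of $Q_t-e^{-\alpha t}\delta_0$ is bounded by $te^{-ct}|\hat\varphi|$. Plancherel's theorem gives an exponentially weighted $L^2$ bound. The Cauchy-Schwarz inequality then gives (d) for small $\theta$.
\end{proof}

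\begin{proof}[Proof of Proposition \ref{Pbump}]
(a) The claim is trivial for $|x|>R$. Otherwise, put $y=1-|x|^2/R^2$ and $y'=-(2x\cdot z+|z|^2)/R^2$. Then
\[
\Phi_R(x+z)=(y+y')_+^2\ge y^2+2yy'+(y')_+^2 .
\]
Since $\nu_i$ is even, $\int y'\,\nu_i(dz)\geq-CR^{-2}$. For $|x|\ge R/2$ and large $R$, we have $\int(y')_+^2\,\nu_i(dz)\ge cR^{-2}$. Hence $A_i\Phi_R\ge-CR^{-2}$ everywhere, and $A_i\Phi_R\ge cR^{-2}$ where $y\geq0$ is below a small constant.

(b) Divide the segment from $x$ to $y$ into $l=\lceil C\varrho\rceil$ equal steps $z=(y-x)/l$. We choose $C$ so that $z$ lies in a ball on which $\nu_i\ge c\,dz$. By the Cauchy-Schwarz inequality, $(f(x)-f(y))^2$ is at most $l$ times the sum of the $l$ squared increments. In each term, change the variables $(x,y)$ to the starting point of the step and $z$. The Jacobian is $l^d$, which gives the claim.
\end{proof}

\end{document}
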